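\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{When Nonlinear Chaos Meets Computers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
This paper studies the collapse of chaotic orbits to zero in floating-point arithmetic. For the tent map the collapse is caused by exact bit shifts. We prove that collapse also occurs for almost every map in an open class of nonlinear unimodal maps with a critical point of order $\ell>2$. As the precision $p$ varies, the fraction of collapsing initial conditions obeys an explicit limit law that depends only on $\ell$. Its mean is at least $\exp(-2/(\ell(\ell-2)))$, and the fraction exceeds $99\%$ for a positive proportion of all precisions. The collapse takes on the order of $2^{p/\ell}$ iterations, again with an explicit law. The persistence of such a collapse was previously known for a random-mapping model. Here it is proved for the deterministic rounded iteration of a fixed map.
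\end{abstract}

\section{Introduction}

This paper is about chaotic orbits that a computer sends to an unstable fixed point. Li \cite{Li} showed that in double precision every orbit of the tent map reaches zero in at most 1075 iterations, and in about 54 on average, with similar figures for the Bernoulli shift map. The cause is that multiplication by 2 is an exact bit shift. The extension to other even slopes \cite{BCW} rests on the same loss of bits, and it is noted in \cite{Li} that the argument does not carry over to most chaotic systems. Further analyses and numerical studies can be found in \cite{LFLKC,AC}.

Collapse has also been seen for nonlinear maps. Diamond, Kloeden, Pokrovskii and Vladimirov \cite{DKPV} found numerically that for $1-|1-2x|^\ell$ with $\ell>2$ a large fraction of digital orbits ends at the repelling fixed point. The explanations known to us rely on probabilistic models of the digital map \cite{DKPV,DV,YY}. The closest result to ours is that of Yuan and Yorke \cite{YY}. They replace the simulation by a randomly selected map and prove that, in this model, the collapsing fraction stays away from zero at every precision. The rounded map itself is harder to treat: with $p$ bits, a digital orbit parts from the true one after $O(p)$ iterations, while the collapse needs exponentially many. Rigorous work on rounded generic maps is surveyed in \cite{GM}. To our knowledge, none of it gives the size or the time of this collapse.

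We prove the collapse for the rounded iteration itself, for almost every map in an open class containing the above family. The map is fixed, the same map is used at every precision, and rounding is to the nearest floating-point number. We obtain the limit law of the collapsing fraction, of the number of iterations needed to reach zero, and of the number of states that an orbit visits (Theorem~\ref{thm}). The idea that a random mapping with an absorbing point governs the collapse is due to \cite{DKPV,YY}. Our contribution is to derive such a mapping from the rounded dynamics and to identify its limit.

The result has limits. ``Almost every'' is meant in the sense of prevalence, so nothing is asserted about one prescribed map, such as $1-|1-2x|^3$. The maps may be taken $C^k$ on $[0,1)$ for any $k<\ell/2$, but at the endpoint $1$ we work in $C^{1+\alpha}$ with a small $\alpha$. Each value of the map is assumed to be correctly rounded. The case $\ell\le2$ is not treated.

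\section{Floating-Point Numbers and Digital Orbits}

The floating-point numbers of precision $p$ in $[0,1]$ are $0$ and the numbers $(1.b_1\cdots b_{p-1})_2\times2^{e}$ in this interval. Double precision is $p=53$. Since $p$ will grow, we put no lower bound on $e$, so there is no underflow. Let $\fl$ denote rounding to the nearest such number, with any fixed rule for ties, and put $N=2^p$. We use two facts: $|\fl(x)-x|\le x/N$, and the floating-point numbers in $[1/2,1]$ are the points $1-j/N$ with $0\le j\le N/2$.

For $f:[0,1]\to[0,1]$, the \emph{digital orbit} of $x\in[0,1]$ is
\[
x(0)=\fl(x),\qquad x(t+1)=\fl\big(f(x(t))\big).
\]
Let $\tau_p(x)\le\infty$ be the first $t$ with $x(t)=0$, and let $R_p(x)$ be the number of distinct points of the digital orbit. The \emph{collapsing fraction} is
\[
Z_p=\Leb\{x\in[0,1]:\tau_p(x)<\infty\}.
\]
For the tent map, $Z_p=1$ for every $p$.

\section{The Studied Nonlinear Maps}

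Fix an integer $k\ge1$ and real numbers $\ell,\alpha$ with
\begin{equation}\label{eq:range}
\ell>2k,\qquad 0<\alpha<\frac{\ell-2k}{\ell^2+2}.
\end{equation}
Let $\mathcal E$ be the Fr\'echet space of functions in $C^{1+\alpha}[0,1]\cap C^k[0,1)$ that vanish at $0$ and $1$. For $k=1$ it is a Banach space of $C^{1+\alpha}$ functions, and every $\ell>2$ is allowed. We study the maps
\[
f=F\circ h,\qquad F(x)=1-|1-2x|^\ell,\qquad h\in\mathrm{id}+\mathcal E,\quad h'>0 .
\]
Like the tent map, $f$ has two monotone branches onto $[0,1]$, and its turning point is mapped to $1$ and then to $0$. A digital orbit starting in $(0,1)$ can reach $0$ only through $1$.

As is usual for such maps \cite{Jiang}, we measure expansion in a singular metric. Let $m$ be the probability measure with density $\rho(x)$ proportional to $(x(1-x))^{1/\ell-1}$. Put $d(x,y)=m([x,y])$ and $Df=|f'|\,(\rho\circ f)/\rho$. With $y=1-2x$,
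\[
DF=2\ell\left(\frac{1-y^2}{4(1-|y|^\ell)}\right)^{1-1/\ell}\ge(2\ell)^{1/\ell}>1,
\qquad
Dh=h'\cdot\left(\frac{h(x)}{x}\cdot\frac{1-h(x)}{1-x}\right)^{1/\ell-1}.
\]
Thus $\log Df$ is bounded and $\alpha$-H\"older for $|x-y|$. It is also $\alpha$-H\"older for $d$, since $|x-y|\le Cd(x,y)$.

Call $f$ (or $h$) \emph{admissible} if $\inf D(f^n)>1$ for some $n$. The admissible $h$ form an open set containing the identity. An admissible map is uniformly expanding for $d$. It therefore has a mixing invariant probability measure $\mu_f=\psi_f\,m$ with a positive Lyapunov exponent, and almost every true orbit is distributed according to $\mu_f$. Only countably many true orbits reach $0$.

Following \cite{HSY}, a Borel set in $\mathrm{id}+\mathcal E$ is \emph{shy} if some compactly supported probability measure gives zero mass to all its translates. Countable unions of shy sets are shy, and nonempty open sets are not. A property holds for \emph{almost every} admissible map if it fails only on a shy set.

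We need uniform estimates. Let $\cH_M$ be the set of $h$ with $\|h\|_{C^{1+\alpha}}\le M$, $h'\ge1/M$ and $D(f^M)\ge3$. Every admissible $h$ lies in some $\cH_M$. By uniform continuity there is $\varepsilon_0(M)>0$ such that, for each $h\in\cH_M$, the family
\[
\cF=\{F\circ(h+\zeta):\zeta\in\mathcal E,\ \|\zeta\|_{C^{1+\alpha}}\le\varepsilon_0\}
\]
has the following properties, with constants that do not depend on $h$.
\begin{itemize}
\item The functions $\log Df$ are uniformly bounded and H\"older. Every composition $g$ of $n$ maps of $\cF$ has $Dg\ge c\Lambda^n$, where $\Lambda>1$.
\item There are $\lambda>1$ and $\kappa>0$ such that $f'\ge\lambda$ on $[0,5\kappa]$ and $f(5\kappa)\le1/4$ for all $f\in\cF$. This follows from $Df(0)=f'(0)^{1/\ell}$.
\end{itemize}
Let $\cL_g\varphi(y)=\sum_{g(x)=y}\varphi(x)/Dg(x)$ be the transfer operator on densities with respect to $m$. Let $\|\cdot\|_\alpha$ be the H\"older norm for $d$. The next lemma is standard; the proof of (a) is the coupling argument of \cite{KKM}.

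\begin{lemma}\label{lem:exp}
Let $g=f_n\circ\cdots\circ f_1$ with $n\ge1$ and $f_i=F\circ h_i\in\cF$. There are uniform constants $C$ and $\vartheta<1$ such that:
\begin{enumerate}
\item[(a)] $\cL_g1\le C$ and $\|\cL_g\varphi-(\int\varphi\,dm)\cL_g1\|_\infty\le C\vartheta^n\|\varphi\|_\alpha$. Also $\|\log\psi_f\|_\alpha\le C$ for $f\in\cF$.
\item[(b)] If $\bar f=F\circ\bar h\in\cF$, $\|h_i-\bar h\|_{C^1}\le\delta$ for all $i$, and $n\delta^{\alpha/\ell}\le1$, then $\|\cL_g1-\psi_{\bar f}\|_\infty\le C(n\delta^{\alpha/\ell}+\vartheta^n)$. In particular, $\psi_f$ is uniformly continuous as a function of $h$ in the $C^1$ norm.
\item[(c)] $m\{y:d(g(y),y)\le\varepsilon\}\le C\varepsilon$ for all $\varepsilon>0$.
\item[(d)] If $y>0$ and its first $n-1$ images lie in $[0,5\kappa]$, then $C^{-1}\le yg'(y)/g(y)\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\varphi>0$ let $|\varphi|_*$ be the H\"older seminorm of $\log\varphi$. Expansion gives $|\cL_g\varphi|_*\le C+C\Lambda^{-\alpha n}|\varphi|_*$. So for large $A$ and $n_1$, every block of $n_1$ maps sends the cone $\{|\varphi|_*\le A\}$ into $\{|\varphi|_*\le A/2\}$. If $|\varphi|_*\le A/2$, then $\varphi-\frac12e^{-A}\int\varphi\,dm$ is again in the first cone. Two probability densities in the cone therefore cancel a fixed fraction of their remaining mass after each block. In the cone, $\sup\varphi\le e^A\int\varphi\,dm$. Any H\"older $\varphi$ is a difference of two members of the cone with masses at most $C\|\varphi\|_\alpha$. This proves the estimates, and $\psi_f=\lim\cL_f^n1$ lies in the cone.

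(b) We have $|\log Dh_i-\log D\bar h|\le C\delta$ and $d(h_i^{-1}y,\bar h^{-1}y)\le C\delta^{1/\ell}$. Hence $\cL_{f_i}\psi_{\bar f}=(1+O(\delta^{\alpha/\ell}))\psi_{\bar f}$. Iterate this and apply (a) to $\varphi=\psi_{\bar f}$.

(c) Suppose first that $Dg\ge2$, and use the coordinate $m([0,y])$. On a maximal interval $I$ of monotonicity of $g$, bounded distortion shows that $g-\mathrm{id}$ is monotone with slope at least $c/m(I)$ in absolute value. So $I$ contributes at most $C\varepsilon m(I)$. Otherwise $n$ is bounded. A fixed power $g^{n'}$ then has $D(g^{n'})\ge2$, and $d(g(y),y)\le\varepsilon$ implies $d(g^{n'}(y),y)\le C\varepsilon$.

(d) On $[0,5\kappa]$ we have $yf'(y)/f(y)=\exp O(y^\alpha)$, and the successive images grow geometrically.
\end{proof}

\section{Nonlinear Maps under Floating-Point Arithmetic}

Put $\theta_0=1$ and $\theta_j=(2j+1)^{1/\ell}-(2j-1)^{1/\ell}$ for $j\ge1$. Then $\sum\theta_j=\infty$, while $\sum\theta_j^2<\infty$ because $\ell>2$. Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$, and define
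\[
B(s)=\sum_{j\ge1}\theta_j\left(\frac{\mathbf 1\{U_j>s\}}{1-s}-1\right),\qquad
Z=\inf\{s\in[0,1):B(s)\ge1\},
\]
with $\inf\emptyset=1$. The terms are independent martingales in $s$, with mean zero and variance $\theta_j^2s/(1-s)$. By Doob's inequality, the partial sums $B_J$ converge to $B$ in probability, uniformly on compact subsets of $[0,1)$. Define also
\[
G(z)=e^{-z}\prod_{j\ge1}(1+\theta_jz)e^{-\theta_jz},\qquad
\nu_p=\mu_f\big([1-2^{-p-1},1]\big).
\]
Since $\psi_f$ is continuous and positive, $\nu_p\sim c_f\,2^{-p/\ell}$ for some $c_f>0$.

\begin{theorem}\label{thm}
Assume \eqref{eq:range}. For almost every admissible $f$, the following limits hold as $P\to\infty$, for every continuous $\Phi:[0,1]\to\mathbb R$ and every $z>0$:
\begin{align}
\frac1P\sum_{p\le P}\Phi(Z_p)&\longrightarrow\E\,\Phi(Z),\label{eq:1}\\
\frac1P\sum_{p\le P}\Leb\{x:\nu_p\tau_p(x)\le z\}&\longrightarrow\int_0^zG(z')\,dz',\label{eq:2}\\
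\frac1P\sum_{p\le P}\Leb\{x:\nu_pR_p(x)>z\}&\longrightarrow G(z).\label{eq:3}
\end{align}
\end{theorem}

For the proof we add to $h$ a random series with one layer of narrow bumps for each precision. A digital orbit reads the coefficients of its layer one after another. We first study the process in which these coefficients are drawn anew at each step, and show that its visits to the last few floating-point numbers below $1$ form a Poisson process. We then show that the actual orbit, in the relevant time, is unlikely to read a coefficient twice except at those few numbers. A martingale argument combines the different precisions.

\subsection{The limiting random mapping}

Fix $J\ge1$. Consider a random mapping of $\{0,\dots,J\}$ in which $0$ is absorbing and each $j\ge1$ is sent independently to $i$ with probability proportional to $\theta_i$. Let $Z^{(J)}$ be the total weight of the points that reach $0$, divided by $\sum_{i\le J}\theta_i$.

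We explore this mapping with a Poisson process in which the mark $j\le J$ arrives at rate $\theta_j$, as in \cite{CP}. Cut the sequence of marks into \emph{runs}: a run ends at the mark $0$ or at a mark seen before. A run \emph{succeeds} if it ends at $0$ or at a mark belonging to an earlier successful run. The runs are the orbits of independent starting points chosen with the weights $\theta_i$. Hence the first $r$ runs all succeed with probability $\E(Z^{(J)})^r$. The first run lasts longer than $z$ with probability
\[
G_J(z)=e^{-z}\,\Pi_J(z),\qquad \Pi_J(z)=\prod_{j=1}^J(1+\theta_jz)e^{-\theta_jz}\le1,
\]
and it succeeds by time $z$ with probability $\int_0^zG_J$. Clearly $G_J\to G$.

\begin{lemma}\label{lem:model}
As $J\to\infty$, $Z^{(J)}$ converges in law to $Z$. Moreover, $\E Z=\int_0^\infty G$.
\end{lemma}

\begin{proof}
We use the breadth-first encoding of weighted random trees \cite{AMP}. Give the point $0$ an arbitrary weight $w>0$, and put $\Theta=w+\sum_{j=1}^J\theta_j$. Lay an interval of length $w/\Theta$ for the point $0$ at the left end of $[0,1]$, and scan from left to right. When $U_j$ is met in the interval of $i$, declare that $j$ is sent to $i$, and append an interval of length $\theta_j/\Theta$ for $j$. The $U_j$ not yet met are uniform on the unscanned part, so this generates the basin of $0$ with its correct law. The scan stops at the first zero of
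\[
w+\sum_{j=1}^J\theta_j\mathbf 1\{U_j\le s\}-s\Theta=(1-s)(w-B_J(s)).
\]
The normalized weight of the basin thus has the law of $Z_J(w)=\inf\{s<1:B_J(s)\ge w\}$.

The Poisson exploration gives $\E Z_J(w)=\int_0^\infty we^{-wz}\Pi_J(z)\,dz$. So $\E[Z_J(1+\varepsilon)-Z_J(1-\varepsilon)]\to0$ as $\varepsilon\to0$, uniformly in $J$. If $|B-B_J|<\varepsilon$ on $[0,1-\delta]$, then both $Z$ and $Z_J(1)$ lie between $Z_J(1-\varepsilon)-\delta$ and $Z_J(1+\varepsilon)+\delta$. Hence $Z_J(1)\to Z$ in probability. The formula for $\E Z$ follows by dominated convergence.
\end{proof}

\subsection{A random perturbation}

Choose parameters $\beta,b,a,\gamma$ with
\begin{equation}\label{eq:par}
\frac2\ell<\beta<1,\quad 0<b<\frac1{\ell+1},\quad \alpha<a<b\gamma,\quad
\gamma<\min\{1,(1-\beta)(1+\alpha)\},\quad k\beta<1+a-\gamma .
\end{equation}
By \eqref{eq:range}, the last two conditions hold strictly at $\beta=2/\ell$, $a=\alpha$, $\gamma=(\ell+1)\alpha$. So a choice close to these values, with $b$ close to $1/(\ell+1)$, is possible. For a given $p$ put
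\[
T=N^{1/\ell},\qquad u(x)=N(1-x),\qquad v(x)=p\,u(x)^\beta,\qquad \sigma(x)=N^{-1-a}u(x)^\gamma .
\]
Fix $M$, and with it $\varepsilon_0$ and $\kappa$. Let $\chi$ be a smooth function that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. The \emph{layer} of precision $p$ is
\[
\xi_p(x)=\sigma(x)\sum_i\eta_{p,i}\,\chi(v(x)-i),
\]
where $i$ runs over the integers in $[2^{-\beta}p,\,v(3\kappa)]$, and all $\eta_{p,i}$ are independent and uniform on $[-1,1]$. Let $I(x)$ be the set of these $i$ with $|v(x)-i|<2$. For large $p$, $I(x)$ is empty unless $x\ge2\kappa$ and $u(x)\ge1/4$.

A bump near $x$ has width $\Delta\asymp u^{1-\beta}/(pN)$, which is much smaller than $1-x$. Its $j$-th derivative is $O(\sigma\Delta^{-j})$, and each point lies under at most four bumps. By \eqref{eq:par}, for any coefficients in $[-2,2]$,
\begin{equation}\label{eq:norm}
\|\xi_p\|_{C^{1+\alpha}}\le C\sup\sigma\Delta^{-1-\alpha}\le Cp^2N^{\alpha-a},\qquad
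\|\xi_p\|_{C^k[0,1-\delta]}\le C_\delta\,p^kN^{k\beta-1-a+\gamma}.
\end{equation}
Both bounds decay exponentially in $p$. Take $p_0$ so large that the sum of the first bounds over $p\ge p_0$ is less than $\varepsilon_0/2$. Then $\xi=\sum_{p\ge p_0}\xi_p$ has a compactly supported law in $\mathcal E$, which depends on $M$ but not on $h$.

Fix $h_0\in\mathrm{id}+\mathcal E$ such that $h_0+\xi\in\cH_M$ for at least one value of the coefficients. All maps built below from $h_0$ and the layers then lie in one family $\cF$. We shall prove \eqref{eq:1}--\eqref{eq:3} almost surely for $f=F\circ(h_0+\xi)$.

From now on, $c$ and $C$ are positive constants independent of $p$ and of the parameters $J,K,L,r$ used below. The symbol $o(1)$ refers to $p\to\infty$ with those parameters fixed, and is uniform in everything else. Densities are taken with respect to $m$ unless stated otherwise.

\subsection{Orbits with resampled coefficients}

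Fix $p$ and freeze all other layers. Put $\bar h=h_0+\sum_{q\ne p}\xi_q$, $\bar f=F\circ\bar h$ and $\psi=\psi_{\bar f}$. Let $f_t=F\circ(\bar h+\xi_p^{(t)})$, where the $\xi_p^{(t)}$ are independent copies of $\xi_p$. Let $H=\{1-j/N:0\le j\le J\}$.

We define a floating-point process $X_t$ and a real companion $Y_t$. At a \emph{start}, $Y_t$ is drawn uniformly from $[1/p,1-1/p]$ and $X_t=\fl(Y_t)$. There is a start at time $0$. There is a start at time $t+1$ if $X_t=1$, or if $X_t$ is a point of $H$ visited before. In all other cases,
\[
X_{t+1}=\fl(f_t(X_t)),\qquad
Y_{t+1}=\begin{cases}f_t(X_t),&Y_t\ge4\kappa,\\ f_t(Y_t),&Y_t<4\kappa.\end{cases}
\]
Let $\cG_t$ be the history up to $(X_t,Y_t)$. We always have $Y_t\ge c/N$, so a stay below $4\kappa$ lasts $O(p)$ steps. Each rounding adds a relative error $O(1/N)$. By Lemma~\ref{lem:exp}(d), such a stay amplifies relative errors only by a bounded factor. Therefore
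\begin{equation}\label{eq:err}
|X_t-Y_t|\le CpY_t/N,\qquad\text{and}\qquad X_t=\fl(Y_t)\ \text{ if }Y_t>1/4 .
\end{equation}

Put $W=[\kappa,1]$ and $\Omega=\{x:u(x)<N^b\}$. Call the time $t$ \emph{deep} if $Y_t\in\Omega$, and regard $t=-1$ as deep. For large $p$, starts occur only after deep times. Since $m(\Omega)\asymp N^{(b-1)/\ell}$ and $b<1/(\ell+1)$,
\begin{equation}\label{eq:small}
N^bm(\Omega)\le CN^{-c},\qquad N^b/T\le N^{-c}.
\end{equation}

Outside $\Omega$ the bumps are high enough to absorb the rounding errors. Let $\varepsilon=p^{-2}$, and let $Q_\pm(y,\cdot)$ be the law of $F(\bar h(y)+(1\pm\varepsilon)\xi_p(y))$. These Markov kernels describe random compositions of maps of $\cF$ without any rounding.

\begin{lemma}\label{lem:step}
If $t$ is not deep, the law of $Y_{t+1}$ given $\cG_t$ lies between $(1-C\varepsilon)Q_-(Y_t,\cdot)$ and $(1+C\varepsilon)Q_+(Y_t,\cdot)$.
\end{lemma}

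\begin{proof}
Write $y=Y_t$ and $x=X_t$. The uniform law on $[-1,1]$ is at most $1+\varepsilon$ times the uniform law on $[-1-\varepsilon,1+\varepsilon]$. It is at least $1-\varepsilon$ times the uniform law on $[-1+\varepsilon,1-\varepsilon]$. This settles the case $y<4\kappa$, where at most four coefficients matter.

Let $y\ge4\kappa$. Since $u(y)\ge N^b$, \eqref{eq:err} gives $v(x)-v(y)=o(1)$. Let $i$ be the integer nearest to $v(y)$. Its factor $\chi$ equals $1$ at both $x$ and $y$, and at most four other coefficients matter. Fix their values in $[-2,2]$. As $\eta_{p,i}$ varies, $\bar h(x)+\xi_p(x)$ is uniform on an interval of half-length $\sigma(x)$. The endpoints of this interval are within $O(p/N)$ of those of the corresponding interval for $y$. Also
\[
\varepsilon\sigma(y)\ge p^{-2}N^{-1+b\gamma-a}\gg p/N .
\]
So the interval for $x$ lies between the intervals for $y$ with half-lengths $(1\pm\varepsilon)\sigma(y)$, and the three lengths agree up to a factor $1+O(\varepsilon)$. Now integrate over the other coefficients, using the comparison of the first paragraph.
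\end{proof}

Over $O(p)$ steps the factors in Lemma~\ref{lem:step} multiply to $1+o(1)$. Also, by Lemma~\ref{lem:exp}(a), any power of $Q_\pm$ multiplies the supremum of a density by at most $C$.

\begin{lemma}\label{lem:mix}
There is an integer $n=O(p)$ such that $Q_\pm^n(y,\cdot)$ has density $(1+o(1))\psi$ for all $y\ge c/N$ outside $\Omega$.
\end{lemma}

\begin{proof}
After $O(p)$ steps, possibly none, the point is in $[4\kappa,1]\setminus\Omega$. At that step, condition on everything except one coefficient whose factor $\chi$ equals $1$. The argument of $F$ is then uniform on an interval of length at least $1/N$. Its density lies between two functions with integrals $1+o(1)$ and H\"older norms at most $N^C$. The same is true after applying $\cL_F$. Apply Lemma~\ref{lem:exp}(a) to the remaining maps, with $n$ a large multiple of $p$. By Lemma~\ref{lem:exp}(b) and \eqref{eq:norm}, the resulting density is $\psi+o(1)$.
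\end{proof}

At a deep time the rounding is too coarse to be absorbed. However, the coefficient read at that step spreads the orbit enough for a crude bound.

\begin{lemma}\label{lem:deep}
Let $K_1$ be fixed and $p$ large. If $s$ is deep and $s<t\le s+K_1p$, then given $\cG_s$ the law of $Y_t$ has density at most $CpN^b$ on $W$. The conditional probability of another deep time in this range is at most $N^{-c}$.
\end{lemma}

\begin{proof}
First restrict to the event that no time strictly between $s$ and $t$ is deep. If there is a start at $s+1$, then $Y_{s+1}$ has bounded density, and Lemma~\ref{lem:step} gives the bound $C$.

Otherwise $X_s=1-j/N$ with $1\le j\le2N^b$. One coefficient spreads the argument of $F$ uniformly over an interval of length $2\sigma(X_s)$. Thus $Y_{s+1}\asymp j/N$, and its Lebesgue density is at most $CN^{1+a}j^{-\gamma}$. The process $Y$ then follows $\bar f$ until it enters $W$, which it does in $[\kappa,1/4]$ after $O(p)$ steps. By Lemma~\ref{lem:exp}(d), the derivative up to that time is comparable to $N/j$. So for each possible entrance time, the entrance point has density at most
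\[
CN^aj^{1-\gamma}\le CN^{b+a-b\gamma}\le CN^b .
\]
Propagating with Lemma~\ref{lem:step} and summing over the entrance times gives $CpN^b$.

The first deep time after $s$ therefore falls in the given range with probability at most $K_1p\cdot CpN^bm(\Omega)$, which is at most $N^{-c}$ by \eqref{eq:small}. Decomposing according to that time, induction on $t-s$ removes the restriction at the cost of a factor $2$.
\end{proof}

\begin{lemma}\label{lem:dens}
There is an integer $n_0=O(p)$ such that, for $s\ge-1$ and $t\ge s+n_0$, the law of $Y_t$ given $\cG_s$ has density $(1+o(1))\psi$ on $W$.
\end{lemma}

\begin{proof}
All probabilities are conditional on $\cG_s$. Call $t$ \emph{clean} if none of $t-n,\dots,t-1$ is deep. For $t>s+n$, Lemmas~\ref{lem:step} and \ref{lem:mix} show that the density of $Y_t$ on the event that $t$ is clean is at most $(1+o(1))\psi$. In particular, $t$ is both clean and deep with probability at most $Cm(\Omega)$.

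Let $K_2$ be a large constant and $t>s+(K_2+1)n$. If $t$ is deep, go backwards through the preceding deep times. Either we find a clean deep time in $[t-K_2n,t]$, or this range contains $K_2+1$ deep times with gaps at most $n$. By Lemma~\ref{lem:deep}, the second case has probability at most $K_2nN^{-cK_2}$, which is below $m(\Omega)$ if $K_2$ is large. Hence
\begin{equation}\label{eq:pdeep}
\Prob(t\text{ is deep})\le Cp\,m(\Omega).
\end{equation}
Now let $t>s+(K_2+2)n$. By \eqref{eq:pdeep} and Lemma~\ref{lem:deep}, the event that $t$ is not clean contributes at most $n\cdot Cp\,m(\Omega)\cdot CpN^b=o(1)$ to the density on $W$. This proves the upper bound.

For the lower bound take $n_0=(K_2+3)n$. Start the chain $Q_-$ from the law of $Y_{t-n}$ restricted to the complement of $\Omega$, which has mass $1-o(1)$. Kill the chain if it enters $\Omega$ at one of the steps $1,\dots,n-1$. By Lemma~\ref{lem:step}, the law of $Y_t$ is at least $1-o(1)$ times the law of the killed chain at step $n$. Without killing, the latter has density $(1+o(1))\psi$ by Lemma~\ref{lem:mix}.

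By Lemma~\ref{lem:step} and the upper bound, the mass killed at any one step has density at most $C$ on $\Omega$. A point of $\Omega$ is mapped within $CN^{b-1}$ of $0$, and needs at least $cp$ further steps to enter $W$. It does so along a single branch with derivative at least $c\Lambda^{cp}$. Summing over killing times and entrance times, the killed mass would contribute only $O(p^2\Lambda^{-cp})=o(1)$ to the density on $W$ at step $n$.
\end{proof}

Call $t$ a \emph{hit} with mark $j$ if $X_t=1-j/N\in H$. Put $\nu=\mu_{\bar f}([1-1/(2N),1])\asymp1/T$.

\begin{lemma}\label{lem:poisson}
With time multiplied by $\nu$, any fixed number of successive hits converges in law, jointly with their marks, to the corresponding arrivals of the Poisson process with rates $\theta_0,\dots,\theta_J$.
\end{lemma}

\begin{proof}
By \eqref{eq:err}, a hit with mark $j$ means $|u(Y_t)-j|\le1/2$, up to ties. The $\mu_{\bar f}$-measure of this set is $(1+o(1))\theta_j\nu$. Condition on $\cG_s$, where $s$ is a hit or $s=-1$, and let $\Gamma$ be the waiting time to the next hit. By Lemma~\ref{lem:deep} and \eqref{eq:small}, the expected number of hits in the $n_0$ steps after any deep time is $o(1)$. In particular, $\Prob(\Gamma\le n_0)=o(1)$. For $t>n_0$, Lemma~\ref{lem:dens} gives
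\[
\Prob\big(\Gamma>t-n_0,\ X_{s+t}=1-j/N\big)=(1+o(1))\,\theta_j\nu\,\Prob(\Gamma>t-n_0).
\]
This event differs from $\{\Gamma=t,\text{ mark }j\}$ only if the hit $s+t$ comes within $n_0$ steps after the hit $s+\Gamma$. These differences have total probability $o(1)$ when summed over $t$. So, uniformly for bounded $z$,
\[
\Prob(\nu\Gamma\le z,\text{ mark }j)=\theta_j\int_0^z\Prob(\nu\Gamma>z')\,dz'+o(1).
\]
Summing over $j$ and applying Gronwall's inequality gives $\Prob(\nu\Gamma>z)=\exp(-z\sum_{j\le J}\theta_j)+o(1)$. The joint law with the mark follows. The estimate is uniform in the past, so it can be iterated.
\end{proof}

\subsection{Reuse of coefficients}

A \emph{conflict} is a pair $s<t$ with $I(X_s)\cap I(X_t)\ne\emptyset$, other than a pair with $X_s=X_t\in H$. Define the \emph{weight}
\[
\omega_p(x)=u(x)^{1/\ell-\beta}\quad\text{for }2\kappa\le x\le1-1/N,
\]
and $\omega_p(x)=0$ elsewhere.

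\begin{lemma}\label{lem:conf}
Let $K\ge1$, and let $S\subset[0,1-1/N]$ be a finite set. Up to time $KT$:
\begin{enumerate}
\item[(a)] the expected value of $\sum_t\omega_p(X_t)$ is at most $CK+o(1)$;
\item[(b)] some $I(X_t)$ meets $\bigcup_{x\in S}I(x)$ with probability at most $(CK+o(1))\sum_{x\in S}\omega_p(x)$;
\item[(c)] a conflict occurs with probability at most $CK^2J^{2/\ell-\beta}+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $W$, the measure $m$ is comparable to $T^{-1}u^{1/\ell-1}du$. The density of $Y_t$ on $W$ is at most $C$ for $t\ge n_0$, and at most $CpN^b$ for $t<n_0$. Since $\beta>2/\ell$, \eqref{eq:err} and \eqref{eq:small} give, for $j\ge1/2$,
\begin{equation}\label{eq:tail}
\E\sum_{t\le KT}\omega_p(X_t)\mathbf 1\{u(X_t)>j\}\le CK\int_j^\infty u^{2/\ell-\beta-1}du+o(1)\le CKj^{2/\ell-\beta}+o(1).
\end{equation}
This proves (a).

Suppose that $u(x)\ge1$ and that $I(X_t)$ meets $I(x)$. Then $|v(X_t)-v(x)|<4$. By \eqref{eq:err}, $u(Y_t)\asymp u(x)$ and $|u(Y_t)-u(x)|\le Cu(x)^{1-\beta}$. So $Y_t$ lies in an interval $V(x)\subset W$, determined by $x$, with
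\begin{equation}\label{eq:V}
m(V(x))\le C\omega_p(x)/T\le C/T .
\end{equation}
Summing over $t$ and $x\in S$ proves (b).

For (c), note that $v$ changes by more than $4$ between a point of $H$ and any other floating-point number, once $p$ is large. So both points of a conflict have $u>J$. We divide the conflicts $s<t$ into three kinds.

\emph{First kind: $t-s\ge n_0$.} Given $\cG_s$, the probability is at most $C\omega_p(X_s)/T$ by Lemma~\ref{lem:dens} and \eqref{eq:V}. Summing over $t$ and using \eqref{eq:tail} gives $CK^2J^{2/\ell-\beta}+o(1)$.

\emph{Second kind: $t-s<n_0$, and some $t'\in[s,t)$ is deep.} Given $\cG_{t'}$, the probability that $Y_t\in V(X_s)$ is at most $CpN^b/T$ by Lemma~\ref{lem:deep}. The expected number of deep times in $[0,KT]$ is at most $CKTm(\Omega)+o(1)$. For each of them there are at most $n_0^2$ pairs $(s,t)$. The total is $O\big(p^3N^b(Km(\Omega)+1/T)\big)=o(1)$.

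\emph{Third kind: $t-s<n_0$, and no time in $[s,t)$ is deep.} Both $Y_s$ and $Y_t$ lie in $V(X_s)$, and $u(Y_s)\ge N^b$. So \eqref{eq:V} gives
\[
d(Y_s,Y_t)\le\varepsilon_1:=CN^{-b(\beta-1/\ell)}/T .
\]
By Lemma~\ref{lem:step}, at the cost of a factor $2$ we may replace $Y_t$ by $g(Y_s)$, where $g$ is a random composition of maps of $\cF$ independent of $Y_s$. By Lemma~\ref{lem:exp}(c), the probability is at most $C\varepsilon_1$ times the supremum of the density of $Y_s$ on $W$. The total is $O\big((KTn_0+n_0^2pN^b)\varepsilon_1\big)=o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}

We return to the single map $f=F\circ(h_0+\xi)$. Fix an integer $r\ge1$ and a number $z>0$. For each $p\ge p_0$, draw $r$ initial conditions uniformly from $[1/p,1-1/p]$, independently of each other and of everything else.

The \emph{exploration} at precision $p$ follows the first digital orbit until it reaches $1$ or a point of $[4\kappa,1]$ already visited in this exploration. It then follows the second orbit in the same way, and so on. It is \emph{abandoned} if it needs more than $KT$ steps. It is also abandoned if the total weight $\omega_p$ of the visited points exceeds $K^2$; in that case $f$ is not evaluated at the last point. A completed exploration determines which of the $r$ orbits collapse.

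Let $\Gamma_p$ be the number of steps for which the first orbit would be followed if the exploration were never abandoned. A digital orbit leaves $(0,4\kappa)$ in $O(p)$ steps. So for the first initial condition we have $R_p=\Gamma_p+O(p)$, and $\tau_p=\Gamma_p+O(1)$ if the orbit collapses.

Let $\tilde\nu_p$ be defined like $\nu_p$, but for the map $F\circ(h_0+\sum_{q<p}\xi_q)$. By Lemma~\ref{lem:exp}(b), the ratios of $\tilde\nu_p$, $\nu_p$ and $\nu$ tend to $1$ uniformly. Let $A_p$ and $\pi$ be given by one of the following three rows:
\[
\begin{array}{ll}
A_p=\{\text{all $r$ orbits collapse}\},&\pi=\E Z^r;\\[2pt]
A_p=\{\text{the first orbit collapses and }\tilde\nu_p\Gamma_p\le z\},\qquad&\pi=\int_0^zG;\\[2pt]
A_p=\{\tilde\nu_p\Gamma_p>z\},&\pi=G(z).
\end{array}
\]
Let $A_p^-$ be $A_p$ with the event of abandonment removed, and let $A_p^+$ be $A_p$ with that event added.

Fix $L\ge1$ and let $p$ run through one residue class modulo $L$. Let $\mathcal K_p$ be the $\sigma$-field generated by the layers $q<p$ and by the records of the earlier explorations in this class. A record contains the initial conditions and all coefficients, of all layers, that were read in evaluating $f$. These $\sigma$-fields increase, and $A_p^\pm\in\mathcal K_{p+L}$.

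Let $S$ be the set of points at which the earlier explorations evaluated $f$. A point $x$ evaluated at precision $q<p$ satisfies $x\le1-2^{-q}$, so $\omega_p(x)=2^{-(p-q)(\beta-1/\ell)}\omega_q(x)$. By the rule for abandonment,
\[
\sum_{x\in S}\omega_p(x)\le CK^2\,2^{-L(\beta-1/\ell)}.
\]

Condition on $\mathcal K_p$ and on all layers other than $p$. The coefficients $\eta_{p,i}$ with $i\notin\bigcup_{x\in S}I(x)$ have not been read, so they are still independent and uniform. Reveal each of them when it is first needed. This couples the exploration with the process $X_t$ until the first conflict, or the first time that $I(X_t)$ meets $\bigcup_{x\in S}I(x)$. The rules for passing to the next orbit agree up to that time. Indeed, $I(x)\neq\emptyset$ for every floating-point number $x\in[4\kappa,1)$, so a repeated visit to such a point outside $H$ is a conflict.

The first $r$ orbits of $X_t$ use at most $J+r$ hits. By Lemma~\ref{lem:poisson}, their outcomes and rescaled durations converge in law to those of the first $r$ runs of the Poisson exploration. Those runs end no later than the $r$-th mark $0$, whose arrival time has mean $r$. By Markov's inequality and Lemma~\ref{lem:conf}(a), the process $X_t$ meets a condition for abandonment with probability at most $Cr/K+o(1)$. Together with Lemma~\ref{lem:conf}(b) and (c), this gives
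\[
\big|\Prob(A_p^\pm\mid\mathcal K_p)-\pi\big|\le\frac{Cr}K+CK^2J^{2/\ell-\beta}+CK^3\,2^{-L(\beta-1/\ell)}+e_J+o(1).
\]
Here $e_J$ is the difference between $\pi$ and its analogue for the mapping on $\{0,\dots,J\}$. It tends to $0$ as $J\to\infty$, by Lemma~\ref{lem:model} and $G_J\to G$.

Given $\delta>0$, choose first $K$, and then $J$ and $L$, so that the right side is below $\delta$ for large $p$. The strong law for bounded martingale differences shows that, almost surely, all limit points of the frequencies of $A_p^\pm$ in each residue class are within $\delta$ of $\pi$. Since $A_p^-\subset A_p\subset A_p^+$ and $\delta$ is arbitrary,
\[
\frac1P\sum_{p_0\le p\le P}\mathbf 1_{A_p}\longrightarrow\pi\qquad\text{almost surely.}
\]

Now fix $\xi$ and integrate over the initial conditions, using Fubini's theorem and bounded convergence. Restricting them to $[1/p,1-1/p]$ changes probabilities by only $O(r/p)$. For almost every $\xi$, we obtain \eqref{eq:1} with $\Phi(x)=x^r$ for all $r$, and hence for all continuous $\Phi$. We also obtain the limits in the last two rows for all rational $z$. Monotonicity in $z$ and continuity of $G$ then give \eqref{eq:2} and \eqref{eq:3} for all $z$.

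Finally, let $\mathcal B_M$ be the Borel set of those $h\in\cH_M$ for which the conclusion fails. For every $h_0\in\mathrm{id}+\mathcal E$ we have $\Prob(h_0+\xi\in\mathcal B_M)=0$. This was just proved if $h_0+\xi$ can lie in $\cH_M$, and it is trivial otherwise. Hence each $\mathcal B_M$ is shy, and so is their union.\qed

\section{Examples}

The limit laws lead to simple explicit bounds.

\begin{corollary}
For almost every admissible $f$,
\[
\lim_{P\to\infty}\frac1P\sum_{p\le P}Z_p=\int_0^\infty G(z)\,dz\ \ge\ \exp\left(-\frac2{\ell(\ell-2)}\right).
\]
For every $\delta>0$, both $\{p:Z_p>1-\delta\}$ and $\{p:Z_p<\delta\}$ have positive lower density. In particular, $\limsup Z_p=1$ and $\liminf Z_p=0$.
\end{corollary}

\begin{proof}
The limit follows from \eqref{eq:1} and Lemma~\ref{lem:model}. Since $\theta_j=\ell^{-1}\int_{2j-1}^{2j+1}x^{1/\ell-1}dx$, the Cauchy--Schwarz inequality gives
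\[
\Sigma:=\sum_{j\ge1}\theta_j^2\le\frac2{\ell^2}\int_1^\infty x^{2/\ell-2}dx=\frac2{\ell(\ell-2)}.
\]
From $(1+x)e^{-x}\ge e^{-x^2/2}$ we get $G(z)\ge e^{-z-\Sigma z^2/2}$. Jensen's inequality then gives $\int_0^\infty G\ge e^{-\Sigma}$.

Let $0<\delta'<\min\{\delta,1/2\}$. Take $J$ so large that $\delta'\sum_{j=1}^J\theta_j>2$ and that, with positive probability, $|B-B_J|<1/2$ on $[0,1-\delta']$. This event is independent of $U_1,\dots,U_J$. If these $J$ variables are all sufficiently small, then $B_J<1/2$ throughout, and so $Z\ge1-\delta'$. If they all exceed $\delta'$, then $B_J(\delta')>2$, and so $Z\le\delta'$. Both possibilities have positive probability, and \eqref{eq:1} gives the assertion.
\end{proof}

For example, the mean collapsing fraction is more than $51\%$ for $\ell=3$, more than $77\%$ for $\ell=4$, and more than $97\%$ for $\ell=10$. These bounds hold for almost every admissible map of the given order, whatever its shape. The shape enters the theorem only through the constant $c_f$ in the time scale.

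By \eqref{eq:3}, the orbits that do not collapse are also short. They typically visit on the order of $2^{p/\ell}$ states, far fewer than the $2^{p/2}$ of a uniform random mapping on $2^p$ points. For $\ell=4$, this means that four more bits of precision only double the typical length of a digital orbit.

\section{Conclusions}

Collapse to zero in floating-point arithmetic does not require exact bit shifts. For almost every admissible map with a critical point of order $\ell>2$, it affects a positive mean fraction of the initial conditions, and nearly all of them for a positive proportion of the precisions. Both the fraction and the rescaled time obey limit laws determined by $\ell$. It remains open to prove the same laws for maps that are smoother at the endpoint $1$, and for individual maps such as $1-|1-2x|^\ell$.

\end{document}
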